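\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\a{\alpha}
\def\l{\lambda}
\def\e{\epsilon}
\def\p{\partial}
\def\R{\mathbb{R}}
\def\ck{\mathcal{K}}
\def\cl{\mathcal{L}}
\def\cm{\mathcal{M}}
\def\cp{\mathcal{P}}
\def\cs{\mathcal{S}}
\def\cu{\mathcal{U}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Completely integrable Camassa-Holm-type deformations of soliton hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every flow of the NLS and derivative NLS hierarchies on every compact Hermitian symmetric space is given a Camassa-Holm-type deformation with an exact Lax pair. The deformed flows commute, share infinitely many local conservation laws, and tend to the classical flows. The deformed matrix NLS equation is solved globally for all $H^1$ data.
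\end{abstract}

\maketitle

Keywords: Loop algebra splitting, Lagrangian deformation, Camassa-Holm equation, Hermitian symmetric space

\section{Introduction}

The Camassa-Holm (CH) equation \cite{CH93},
\begin{equation}
\hat u_t+2\kappa u_x+u\hat u_x+2u_x\hat u=0,\qquad \hat u=u-\a^2u_{xx},
\end{equation}
deforms the Korteweg-de Vries equation without destroying its integrability. It is natural to ask for deformations of this kind for other soliton equations.

Arnaudon \cite{A16a,A16b} obtained candidates by putting the $H^1$ norm into a Lagrangian on a loop algebra. From the nonlinear Schr\"odinger (NLS) equation he obtained the CH-NLS equation
\begin{equation}\label{cn}
\hat q_t=iq_{xx}+2i(|q|^2-\a^2|q_x|^2)\hat q,\qquad \hat q=q-\a^2q_{xx}.
\end{equation}
Such equations are called weakly integrable, because their Lax equation holds only after one term has been projected away.

Dong, Wu and He \cite{DWH17} expressed this method through loop algebra splittings \cite{TU98}, and deformed the matrix NLS, derivative NLS (DNLS) and Hirota equations. They point out three limitations. The procedure may break down from the fourth flow on, it does not produce the DNLSII and DNLSIII equations, and it gives no proof of integrability. They ask for a modification that works for the whole hierarchy.

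For $su(2)$, several CH-type equations with exact Lax pairs are known. Xia and Qiao \cite{XQ15} found one that is equivalent to the third flow of \cite{DWH17}, and their spectral problem already contains the square root used below. The peakon equations of \cite{XQZ15,AM17,ACS18} have the nonlinear terms of our scalar NLS and Hirota flows. Multi-component CH-type systems appear in \cite{XQ16,HNS26}. The Fokas-Lenells equation \cite{LF09}, a first-order deformation of the NLS equation, has been extended to Hermitian symmetric spaces \cite{GI21}. To our knowledge, none of these works gives an integrable $H^1$ deformation of the matrix NLS equation, or deforms all flows with control of the limit $\a\to0$.

The goal of this paper is to give such a modification. The term discarded from the weak Lax pair of the second flow is $\l[\hat u,u]$. It occupies the place of the time derivative of the constant term $a\l$ of the Lax operator. We therefore let $a$ become a field $\rho$, which enters the $H^1$ norm as a weight, and we put the spectral parameter on a conic. This gives the following results.
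\begin{enumerate}
\item On every compact Hermitian symmetric space, all flows of the NLS \cite{FK83} and DNLS \cite{F84} hierarchies have completely integrable deformations that converge to them as $\a\to0$. The weight may be taken to be a function of $\hat u$, so no new unknown is needed (Theorem \ref{main}).
\item For $su(2)$ the weight can be removed, and the deformed flows of all orders are local equations for $q$ (Theorem \ref{scalar}). Gauge transformations then give DNLSII and DNLSIII.
\item The deformed NLS equation on any of these spaces has global solutions for all $H^1$ data, and they converge to solutions of the NLS equation (Theorem \ref{global}).
\end{enumerate}
Here \emph{completely integrable} means having a Lax pair with spectral parameter and no projection, infinitely many commuting flows, and infinitely many independent local conserved densities. In the DNLS case our deformation uses a first-order operator in place of $1-\a^2\p_x^2$; see Remark \ref{elliptic}.

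The tools are classical: Lax pairs with rational spectral dependence \cite{ZM78}, formal diagonalization \cite{DS84}, and reciprocal transformations. A matrix field multiplying $\l$ also occurs in the coupled dispersionless \cite{KK96} and Heisenberg \cite{GS99} systems. Commuting flows attached to large imaginary values of $\l$ are used to approximate the NLS equation in \cite{HKV24}.

The paper is organized as follows. Sec.~2 contains the splitting, the deformation and the general theorems. In Sec.~3 we work out the NLS, DNLS and Hirota cases. Sec.~4 discusses what remains open.

\section{Lie algebra splitting and weighted Lagrangian deformation}

In this Section we construct the deformed hierarchies and prove their integrability.

\medskip
\noindent\textbf{Loop algebra splitting.}

Let $U$ be a compact connected matrix group with Lie algebra $\cu$. Fix an invariant inner product with $|[X,X']|\le|X||X'|$. For $a\in\cu$ put $J=\ad a$, $\ck=\ker J$ and $\cp=\ck^\perp$. We assume that $\cp\ne0$ and $J^2=-1$ on $\cp$. Then $\cu=\ck+\cp$ is the Cartan decomposition of a Hermitian symmetric space, $J$ commutes with $\ad\ck$, and $[JX,X']=-[X,JX']$ on $\cp$. The main example is $\cu=u(n)$ with $a=\frac i2\diag(I_m,-I_{n-m})$.

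Let $\a>0$. We treat the NLS case (N) and the DNLS case (D) together:
\begin{align*}
\text{(N)}\quad&\Lambda=1+\a^2\l^2,&&\mu=1,&&I=\R,\\
\text{(D)}\quad&\Lambda=1+\a\l,&&\mu=\l,&&I=(-\infty,x_0].
\end{align*}
Here $x_0$ is arbitrary, and $\cs$ denotes the Schwartz functions on $I$. Put
\[
\nu^2=\mu\Lambda,\qquad z=\l^{-1},\qquad \e=(z\nu)^2,\qquad \e_0=\e|_{z=0}.
\]
Thus $\e=\a^2+z^2$ in case (N) and $\e=\a+z$ in case (D). We write $\l_0=i/\a$, respectively $\l_0=-1/\a$, for a root of $\Lambda$. The sign $\equiv$ means congruence modulo $\Lambda$.

For a ring $R\supset\R[\l]$, let
\[
\cl(R)=(\ck\otimes R)\oplus\nu(\cp\otimes R).
\]
This is a Lie algebra, and we call the two summands its even and odd parts. We expand at two \emph{places}, $*=\infty$ and $*=\Lambda$, using
\[
O_\infty=\R[[z]],\quad R_\infty=O_\infty[\l],\qquad
O_\Lambda=\varprojlim\R[\l]/(\Lambda^n),\quad R_\Lambda=O_\Lambda[\Lambda^{-1}].
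\]
Note that $z$ is a unit of $O_\Lambda$ and that $\e\equiv0$. Consider the subalgebras
\[
\cl_+=\cl(\R[\l,\Lambda^{-1}]),\qquad \cl_-^*=(\ck\otimes O_*)\oplus z\nu(\cp\otimes O_*).
\]
By partial fractions, $\cl(R_\infty)\oplus\cl(R_\Lambda)$ is the sum of $\cl_+$ and $\cl_-^\infty\oplus\cl_-^\Lambda$. The intersection of these two subalgebras consists of the constants $\ck$.

Our Lax operator is
\begin{equation}\label{xi}
\p_x+\xi,\qquad \xi=\l\rho+\nu\hat u,\qquad \rho-a\in\cs(\ck),\quad\hat u\in\cs(\cp).
\end{equation}
The \emph{phase space} $\cm$ is defined by $\sup|\rho-a|<\delta$ and $\e_0\sup|\hat u|^2<\delta$, where $\delta\le\frac12$ is a small constant depending only on $(\cu,a)$. The second condition holds for any given $\hat u$ once $\a$ is small.

\begin{lem}\label{ode}
On $\cm$, the operator $T=\p_x+\l_0\ad\rho$ is a bijection of $\cs(\cp\otimes\mathbb C)$. For every $l\geq 0$,
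\[
\sup(1+|x|)^l|T^{-1}F|\le C_l\sup(1+|x|)^{l+2}|F|,
\]
with $C_l$ independent of $\rho$ and of $\a\le1$.
\end{lem}

\begin{proof}
In case (D) the propagators of $T$ are unitary, and we integrate from $-\infty$.

In case (N), $T$ preserves the two eigenspaces of $J$, on which it equals $\p_x\pm\a^{-1}+\l_0\ad(\rho-a)$. Integrate from $\mp\infty$. By Gronwall's inequality the Green kernel is bounded by
\begin{equation}\label{green}
\exp\Big(-\frac{|x-x'|}{\a}+\frac1\a\Big|\int_{x'}^x|\rho-a|\Big|\Big)\le e^{-|x-x'|/2\a}.
\end{equation}
In both cases no nonzero solution of $TF=0$ lies in $\cs$. Derivatives are estimated from the equation.
\end{proof}

We call an expression \emph{local} if it is a polynomial in the $x$-derivatives of $\rho$ and $\hat u$ with coefficients analytic in $(\rho,\hat u)$.

\begin{lem}\label{diag}
At each place there is $y\in\cp\otimes O_*$, with coefficients in $\cs$, such that $Y=z\nu\ad y$ satisfies
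\[
e^{-Y}(\p_x+\xi)=\p_x+\l h,\qquad h\in\ck\otimes O_*.
\]
At $\infty$ the coefficients of $y$ and $h$ are local and analytic in $\a$ up to $\a=0$, and $\ad h_0$ is invertible on $\cp$, where $h_0=h|_{z=0}$. At $\Lambda$ we have $h\equiv\rho$.
\end{lem}

\begin{proof}
The gauge action is
\[
e^{-Y}(\p_x+\xi)=\p_x+e^{-Y}\xi+\frac{1-e^{-Y}}{Y}(z\nu y_x).
\]
Its odd part vanishes when
\begin{equation}\label{ric}
zy_x+[\rho,y]+(Y\coth Y)\hat u=0.
\end{equation}
Here $Y\coth Y$ is a power series in $Y^2=\e(\ad y)^2$.

At $\infty$, the $z^0$ term of \eqref{ric} is a fixed point equation $y_0=-(\ad\rho)^{-1}(Y\coth Y)\hat u$. On the ball $|y_0|\le4|\hat u|$ its right side has Lipschitz constant $O(\e_0|\hat u|^2)$. For small $\delta$ it therefore has a unique solution there, analytic in $(\rho,\hat u,\a)$, and its Jacobian is invertible. Each further coefficient of $y$ solves a linear algebraic equation with this Jacobian. All coefficients vanish when $\hat u$ and its derivatives do, so they lie in $\cs$. Also $h_0=\rho+O(\e_0|\hat u|^2)$ is close to $a$.

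At $\Lambda$ we have $Y^2\equiv0$. So \eqref{ric} modulo $\Lambda$ is $Ty(\l_0)=-\l_0\hat u$, and $h\equiv\rho$. A solution modulo $\Lambda^n$ is lifted uniquely to one modulo $\Lambda^{n+1}$ by inverting $T$ again.
\end{proof}

At each place define
\begin{equation}\label{Q}
Q=e^Ya=a+\e C+z\nu b,\qquad C=\frac{\cosh Y-1}{\e}\,a,\quad b=\frac{\sinh Y}{Y}[y,a].
\end{equation}
Then $C\in\ck\otimes O_*$ and $b\in\cp\otimes O_*$. Since $[h,a]=0$, we have $Q_x+[\xi,Q]=0$. The odd part of this equation is
\begin{equation}\label{b}
zb_x+[\rho,b]=J\hat u-\e[\hat u,C].
\end{equation}
When the place matters, objects at $\Lambda$ carry the superscript $\Lambda$, and at $\infty$ we write $b=\sum b_nz^n$ and $C=\sum C_nz^n$.

For $\a=0$ and $\rho=a$, the series $Q$ at $\infty$ generates the classical hierarchy \cite{TU98,F84}. The $j$-th classical Lax matrix is the part of $\l^jQ$ with nonnegative powers of $\l$ in case (N), and with positive powers of $\nu$ in case (D).

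All these objects depend smoothly on $(\rho,\hat u)$, so we may differentiate them along any tangent vector $\xi_t$ to $\cm$.

\begin{lem}\label{time}
Suppose that $\xi_t=V_x+[\xi,V]$, where $V\in\cl_+$ has odd part in $\cs$ and even part bounded with all its derivatives. Define $\tilde V$ at each place by $e^{-Y}(\p_t+V)=\p_t+\tilde V$. Then $\tilde V$ is even, and
\[
Q_t=[Q,V],\qquad \l\langle a,h\rangle_t=\langle a,\tilde V\rangle_x.
\]
\end{lem}

\begin{proof}
By gauge invariance, $\l h_t=\tilde V_x+\l[h,\tilde V]$. The odd part $\nu W$ of $\tilde V$ therefore satisfies $W_x+\l[h,W]=0$. If $W\ne0$, its leading coefficient lies in $\cs$ and is annihilated by $\ad h_0$ at $\infty$, or by $T$ at $\Lambda$. Both are impossible. So $\tilde V$ commutes with $a$, which gives the first formula. Pairing the equation for $h_t$ with $a$ gives the second.
\end{proof}

\noindent\textbf{Lagrangian deformation.}

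We now introduce the velocity $u$. Let $\varrho=-J\ad\rho$. It is a symmetric operator on $\cp$, equal to $1$ when $\rho=a$.

In case (N), write $b^\Lambda\equiv u+zw$. Since $z^2\equiv-\a^2$, equation \eqref{b} gives
\begin{equation}\label{helm}
u_x+[\rho,w]=0,\qquad J\hat u=[\rho,u]-\a^2w_x.
\end{equation}
Hence $w=J\varrho^{-1}u_x$ and
\[
\hat u=\varrho u-\a^2(\varrho^{-1}u_x)_x
=\frac{\delta}{\delta u}\,\frac12\int\big(\langle u,\varrho u\rangle+\a^2\langle u_x,\varrho^{-1}u_x\rangle\big)dx.
\]
This is the $H^1$ deformation of \cite{A16a} with weight $\varrho$.

In case (D), write $b^\Lambda\equiv u$. Then $\hat u=\varrho u+\a Ju_x$. In both cases $\hat u=\Lambda(J\p_x)u$ when $\rho=a$.

\begin{defn}\label{def}
For $j\ge1$, let $B_j=(\l^{j-1}b)_{\ge0}+r_j$, where $r_j\in\cp[\l]$ is determined by
\[
\deg r_j<\deg\Lambda,\qquad B_j\equiv\l^{j-1}b^\Lambda.
\]
The subscripts $\ge0$ and $>0$ select powers of $\l$. Put
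\begin{gather*}
k_j=-\mu(0)\int_{-\infty}^x[\hat u,B_j(0)]\,dx',\qquad \Gamma_j=(\l^{j-2}\mu C)_{>0}+k_j,\\
V_j=\frac{\l^ja+\nu B_j}{\Lambda}+\Gamma_j\in\cl_+.
\end{gather*}
\end{defn}

\begin{thm}\label{main}
In both cases, and for all $j\ge1$, the following hold on $\cm$.
\begin{enumerate}
\item[(i)] We have $V_{j,x}+[\xi,V_j]=\l F_j+\nu G_j$, with $F_j\in\cs(\ck)$ and $G_j=B_j(0)_x+[\hat u,k_j]$ independent of $\l$. So the \emph{$j$-th deformed flow}
\[
\rho_t=F_j,\qquad\hat u_t=G_j
\]
is equivalent to the Lax equation $[\p_x+\xi,\p_t+V_j]=0$.
\item[(ii)] These vector fields commute.
\item[(iii)] Each flow moves $S=\rho+\sqrt{\e_0}\,\hat u$ by pointwise conjugation. So it preserves the condition $S\in\Ad(U)a$, under which $\rho=a+\Theta(\sqrt{\e_0}\,\hat u)$ for an analytic map $\Theta$ vanishing to second order at $0$.
\item[(iv)] The coefficients of $\langle a,h\rangle=\sum H_nz^n$ are local conserved densities of all the flows. The densities $H_2,H_3,\dots$ are linearly independent modulo total derivatives, also when restricted to $\rho=a$ or to $S\in\Ad(U)a$.
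\item[(v)] The linearization at $(a,0)$ is $\hat u_t=\p_x(J\p_x)^{j-1}u$, with $\hat u=\Lambda(J\p_x)u$.
\item[(vi)] If $\a\to0$ and $(\rho-a,\hat u)\to(0,u^0)$ in $\cs$, then $F_j\to0$ and $G_j$ tends in $\cs$ to the $j$-th classical flow at $u^0$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $f_j=\l^j/\Lambda$ and, at each place, $N_j=V_j-f_jQ$. By \eqref{Q},
\begin{equation}\label{N}
N_j=\big(\Gamma_j-\l^{j-2}\mu C\big)+\nu\Lambda^{-1}\big(B_j-\l^{j-1}b\big).
\end{equation}
At $\infty$ the first bracket is $O(1)$ and the second is $O(\l^{\deg\Lambda-1})$. At $\Lambda$ the first is regular and the second is divisible by $\Lambda$. So $N_j\in\cl_-^*$ at both places. Moreover
\begin{equation}\label{VN}
V_{j,x}+[\xi,V_j]=N_{j,x}+[\xi,N_j].
\end{equation}
The left side is in $\cl_+$. The right side is regular at $\Lambda$ and lies in $\l\cl_-^\infty$. Hence the even part of \eqref{VN} is a polynomial of degree at most one, and the odd part is $\nu$ times a constant. The even part is
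\begin{equation}\label{even}
\Gamma_{j,x}+\l[\rho,\Gamma_j]+\mu[\hat u,B_j],
\end{equation}
which vanishes at $\l=0$ by the choice of $k_j$. Its coefficients lie in $\cs$ because $[\rho,k_j]=[\rho-a,k_j]$. Evaluating the odd part at $\l=0$ gives $G_j$.

(ii) Let $\p_j$ be the derivative along the $j$-th flow, and put
\[
\Omega=\p_iV_j-\p_jV_i+[V_i,V_j]\in\cl_+.
\]
Lemma \ref{time} gives $\p_iQ=[Q,N_i]$. On substituting $V_j=f_jQ+N_j$, all terms containing $Q$ cancel, so
\begin{equation}\label{curv}
\Omega=\p_iN_j-\p_jN_i+[N_i,N_j]\in\cl_-^*
\end{equation}
at both places. Thus $\Omega$ is $\ck$-valued and independent of $\l$. The Jacobi identity gives
\begin{equation}\label{jac}
[\p_i,\p_j]\xi=\Omega_x+[\xi,\Omega].
\end{equation}
The even part of the left side vanishes at $\l=0$, so $\Omega_x=0$. Since $\Omega\to0$ as $x\to-\infty$, we get $\Omega=0$.

(iii) At $\infty$ write $N_j=N'+z\nu N''$, and let $N_0',N_0''$ be the values at $z=0$. The leading terms of \eqref{VN} are
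\[
\rho_t=[\rho,N_0']+\e_0[\hat u,N_0''],\qquad \hat u_t=[\hat u,N_0']+[\rho,N_0''].
\]
So $S_t=[S,N_0'+\sqrt{\e_0}N_0'']$. The orbit $\Ad(U)a$ has tangent space $\cp$ at $a$, so near $a$ it is a graph of the stated form.

(iv) Conservation follows from Lemma \ref{time}. To first order, \eqref{ric} gives $Jy=-(1-zJ\p_x)^{-1}\hat u$. To second order,
\[
h=\rho-\e\big[y,\tfrac12(Jy+zy_x)+\hat u\big]=\rho-\tfrac\e2[y,\hat u].
\]
Therefore
\[
\langle a,h\rangle=\langle a,\rho\rangle+\tfrac\e2\langle\hat u,(1-zJ\p_x)^{-1}\hat u\rangle+\cdots.
\]
For $n\ge2$, the quadratic part of $H_n$ is $\frac12\langle\hat u,D^{n-2}\mu(D)\Lambda(D)\hat u\rangle$ with $D=J\p_x$. The operator $D$ is symmetric, so these forms are independent modulo total derivatives.

(v) The odd part of the linearized Lax equation is $\Lambda\hat u_t=(\p_x+\l J)B_j-\l^jJ\hat u$. In this polynomial identity, replace $\l$ by $D$. The term with $B_j$ drops out, leaving $\Lambda(D)\hat u_t=-JD^j\hat u$. This is the assertion.

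(vi) By Lemma \ref{diag}, $b_n$ and $C_n$ converge in $\cs$ to their classical values. The point is to show that $r_j\to0$. Let $z_0=1/\l_0$, so that $|z_0|=\a$ and $\e(z_0)=0$, and put
\[
d_l=b^\Lambda(\l_0)-\sum_{n\le l}b_nz_0^n.
\]
Truncate $b$ and $C$ after $z^l$ and insert them in \eqref{b}. The error contains only $z^{l+1}$ and $z^{l+2}$, with coefficients bounded in $\cs$. Set $z=z_0$ and subtract from the equation for $b^\Lambda(\l_0)$. This gives $Td_l=O(\a^l)$ in $\cs$.

By Lemma \ref{ode} and this equation, $\p_x^md_l=O(\a^{l-m})$ in every weighted sup norm. For $l\ge j$ we also have $d_{j-1}-d_l=O(\a^j)$ in $\cs$. As $l$ is arbitrary, $d_{j-1}=O(\a^j)$ in $\cs$. Hence
\[
r_j(\l_0)=\l_0^{j-1}d_{j-1}=O(\a).
\]
In case (D) this is $r_j$ itself. In case (N) the two coefficients of $r_j$ are the real part of $r_j(\l_0)$ and $\a$ times its imaginary part. So $r_j\to0$.

It follows that $B_j$ tends to the classical odd part. In case (N), $k_j$ tends to the constant term of the classical $\l^{j-2}C$, since the limit and this term vanish at $-\infty$ and have the same derivative. In case (D), $k_j=0$. Thus $V_j$ tends to the classical Lax matrix, and the claim follows from \eqref{even} and the formula for $G_j$.
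\end{proof}

For $\cu=su(2)$ the weight can be removed by a transport term. Take $a=\frac i2\diag(1,-1)$, and identify an element of $\cp$ with its upper right entry. Then $u$ and $\hat u$ become $q$ and $\hat q$, and $J$ becomes $i$. Write
\[
C=ca,\qquad k_j=\kappa_ja,\qquad s=(1+4\e_0|\hat q|^2)^{1/2}.
\]

\begin{thm}\label{scalar}
Let $\cu=su(2)$, $\rho=a$ and $\hat q=\Lambda(i\p_x)q$, where $q\in\cs$ has any size. Define $\phi_j$ by $\phi_ja=-\int_{-\infty}^xF_j$. Then $[\p_x+\xi,\p_t+V_j+\phi_j\xi]=0$ is equivalent to
\begin{equation}\label{sflow}
\hat q_t=B_j(0)_x-i\kappa_j\hat q+(\phi_j\hat q)_x.
\end{equation}
The functions $\kappa_j$ and $\phi_j$ are given by
\begin{equation}\label{kphi}
\kappa_j+\l\phi_j\equiv-2\l^{j-2}\mu\,b^\Lambda\bar b^\Lambda-(\l^{j-2}\mu c)_{>0},
\end{equation}
with $\kappa_j=0$ in case (D). The right side of \eqref{sflow} is a polynomial in $s^{-1}$, $(1+s)^{-1}$, $q$, $\bar q$ and the derivatives of $q,\bar q$. The flows \eqref{sflow} commute, have all $H_n$ as conserved densities, and tend to the classical flows as $\a\to0$.
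\end{thm}

\begin{proof}
First, Lemma \ref{diag} needs no smallness here. The $z^0$ term of \eqref{ric} says that $e^{-Y}$ rotates $S$ onto the axis $\R a$. A rotation through $\arctan(2\sqrt{\e_0}|\hat q|)<\pi/2$ does this, with $h_0=sa$. The Jacobian is conjugate to $\ad h_0$ by $\sinh Y/Y$, so it is invertible.

Adding $\phi_j\xi$ to $V_j$ adds $(\phi_j\xi)_x$ to \eqref{VN}. This cancels $\l F_j$ and gives \eqref{sflow}. Conservation follows from Lemma \ref{time}. The limit follows from Theorem \ref{main}(vi), which also gives $\phi_j\to0$.

Next we prove the polynomial form. The identity $Q^2=-\frac14$ and equation \eqref{b} read
\begin{equation}\label{bc}
2c+\e c^2+4b\bar b=0,\qquad zb_x+ib=i(1+\e c)\hat q,
\end{equation}
where the bar does not act on $z$. At $\infty$ they give
\begin{equation}\label{c0}
b_0=\frac{\hat q}{s}=(1+\e_0c_0)\hat q,\qquad c_0=-\frac{4|\hat q|^2}{s(1+s)}.
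\end{equation}
At order $z^n$ they express $b_n-\e_0c_n\hat q$ and $2sc_n$ polynomially through earlier coefficients. So all $b_n$ and $c_n$ have the stated form. At $\Lambda$ we have $c^\Lambda\equiv-2b^\Lambda\bar b^\Lambda$, with $b^\Lambda\equiv q+izq_x$ in case (N) and $b^\Lambda\equiv q$ in case (D). In particular $B_j$ has the stated form.

Put $\hat N_j=N_j+\phi_j\xi$. Since $\ck$ is abelian and $\nu^2\equiv0$, the even part of $\xi_t=\hat N_{j,x}+[\xi,\hat N_j]$ at $\Lambda$ says that the even part of $\hat N_j$ is independent of $x$ modulo $\Lambda$. It vanishes at $-\infty$, so it is $\equiv0$. By \eqref{N} this is \eqref{kphi}, which determines $\kappa_j$ and $\phi_j$ in the stated form.

Finally, form $\Omega$ from the matrices $V_j+\phi_j\xi$. Formula \eqref{curv} holds with $\hat N$ in place of $N$, and it shows that $\Omega$ is regular at $\Lambda$. Using $\p_i\xi=N_{i,x}+[\xi,N_i]+(\phi_i\xi)_x$, we find at $\infty$ that
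\[
\Omega=\p_iN_j-\p_jN_i+[N_i,N_j]+\phi_jN_{i,x}-\phi_iN_{j,x}+\psi\xi,
\]
where $\psi=\p_i\phi_j-\p_j\phi_i+\phi_j\phi_{i,x}-\phi_i\phi_{j,x}$. Hence $\Omega=\psi\xi+\kappa a$ with $\kappa$ independent of $\l$. The even part of \eqref{jac} is $\l\psi_x+\kappa_x=0$. Both functions vanish at $-\infty$, so $\Omega=0$.
\end{proof}

\section{Deformations of integrable hierarchies}

In this Section we compute the first flows and compare them with the weakly integrable equations of \cite{DWH17}.

\subsection{Camassa-Holm-nonlinear Schr\"odinger-type equations}\

We begin with $su(2)$ in case (N). Put
\[
\hat q=q-\a^2q_{xx},\qquad E=|q|^2-\a^2|q_x|^2,\qquad\sigma=\im(\bar qq_x).
\]
Then $b^\Lambda\bar b^\Lambda\equiv E-2z\sigma$ and $z\equiv-\a^2\l$. Also \eqref{bc} gives $b_1=ib_{0,x}+\a^2c_1\hat q$. Definition \ref{def} and \eqref{kphi} yield
\[
\begin{array}{c|ccc}
j&B_j(0)&\kappa_j&\phi_j\\ \hline
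2&iq_x&-2E&-4\a^2\sigma\\
3&c_0\hat q-q_{xx}&4\sigma&-2E-c_0\\
4&i(c_0\hat q-q_{xx})_x+c_1\hat q&\a^{-2}(2E+c_0)&4\sigma-c_1
\end{array}
\]
with $c_0$ as in \eqref{c0}. The corresponding flows are
\begin{align}
\hat q_t&=iq_{xx}+2iE\hat q-4\a^2(\sigma\hat q)_x,\label{n2}\\
\hat q_t&=-q_{xxx}-2(E\hat q)_x-4i\sigma\hat q,\label{n3}\\
\hat q_t&=i(c_0\hat q-q_{xx})_{xx}+4(\sigma\hat q)_x-i\a^{-2}(2E+c_0)\hat q.\label{n4}
\end{align}

Equation \eqref{n2} is the CH-NLS equation \eqref{cn} with one extra transport term. It is the NLS-type peakon equation of \cite{XQZ15,AM17} with linear dispersion. Equation \eqref{n3} is exactly the third flow of \cite{DWH17}; compare \cite{XQ15}.

Equation \eqref{n4} is the fourth flow, which the weak Lax pair did not supply. We have $c_0=-2|\hat q|^2+6\a^2|\hat q|^4+O(\a^4)$, so its limit as $\a\to0$ is the fourth NLS flow
\[
q_t=-i\big(q_{xxxx}+8|q|^2q_{xx}+2q^2\bar q_{xx}+4|q_x|^2q+6\bar qq_x^2+6|q|^4q\big).
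\]

\begin{rem}
For a standing wave with real profile we have $\sigma=0$. So the smooth standing waves of \eqref{cn} found in \cite{A16b} also solve \eqref{n2}.
\end{rem}

Now let $\cu$ be arbitrary. For $j=2$,
\[
V_2=\frac{\l^2a+\nu(\l u+w)}{1+\a^2\l^2}+k,\qquad k=-\int_{-\infty}^x[\hat u,w]\,dx',
\]
and the flow is
\begin{equation}\label{sys}
\hat u_t=w_x+[\hat u,k],\qquad\rho_t=[\rho,k]+[\hat u,u],
\end{equation}
where $(u,w)$ is determined by \eqref{helm}. If we set $\rho=a$ and discard the second equation, we recover the weakly integrable equation of \cite{DWH17}.

For $\cu=u(n)$, let $q$ be an $m\times(n-m)$ matrix, and write $\rho=\frac i2\diag(\rho_1,-\rho_2)$. Then $\varrho X=\frac12(\rho_1X+X\rho_2)$. The condition $S\in\Ad(U)a$ gives
\[
\rho_1=(1-4\a^2\hat q\hat q^*)^{1/2},\qquad\rho_2=(1-4\a^2\hat q^*\hat q)^{1/2}.
\]
We obtain the completely integrable CH-$U(n)$NLS equation
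\begin{equation}
\begin{gathered}
\hat q_t=i(p_x+K_1\hat q+\hat qK_2),\qquad \hat q=\varrho q-\a^2p_x,\qquad\varrho p=q_x,\\
K_{1,x}=\hat qp^*+p\hat q^*,\qquad K_{2,x}=\hat q^*p+p^*\hat q,
\end{gathered}
\end{equation}
where $K_1$ and $K_2$ vanish at $-\infty$.

\begin{rem}
The integral $k$ is a gauge term. Let $g_t+kg=0$, conjugate all fields by $g^{-1}$, and put $Z=g^{-1}g_x$ and $\nabla=\p_x+\ad Z$. Then \eqref{helm} and \eqref{sys} become the quadratic differential system
\begin{gather*}
\nabla u=-[\rho,w],\qquad J\hat u=[\rho,u]-\a^2\nabla w,\\
\hat u_t=\nabla w,\qquad\rho_t=[\hat u,u],\qquad Z_t=[\hat u,w].
\end{gather*}
\end{rem}

The matrix $V_2$ does not involve the expansion at $\infty$. So \eqref{sys} makes sense for data of any size.

\begin{thm}\label{global}
\textup{(a)} For every $\a>0$ and all initial data with $(\rho-a,\hat u)\in H^1(\R)$, the system \eqref{helm}, \eqref{sys} has a unique solution with $(\rho-a,\hat u)\in C^1(\R,H^1)$.

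\textup{(b)} Let $v\in C([-\tau,\tau],H^1)$ solve the NLS equation
\[
v_t=Jv_{xx}-\tfrac12[v,[v,Jv]].
\]
For small $\a$, take $\hat u(0)=v(0)$ and $\rho(0)=a+\Theta(\a v(0))$. Then $\hat u\to v$ in $C([-\tau,\tau],H^1)$ as $\a\to0$.
\end{thm}

\begin{proof}
(a) Put $\Sigma=S-a=\rho-a+\a\hat u$. System \eqref{helm} is $T(u+\l_0^{-1}w)=\l_0J\hat u$. We have
\[
\Big|\int_{x'}^x|\rho-a|\Big|\le\tfrac12|x-x'|+\tfrac12\|\Sigma\|_2^2.
\]
So the left side of \eqref{green} is at most $\exp((\|\Sigma\|_2^2-|x-x'|)/2\a)$, with no smallness assumption. Hence $T:H^2\to H^1$ is invertible, and Young's inequality gives
\begin{equation}\label{apr}
\|(u,w)\|_2+\|(u,w)\|_\infty+\|k\|_\infty\le C(\a,\|\Sigma\|_2).
\end{equation}
By \eqref{helm}, system \eqref{sys} is equivalent to
\[
S_t=[S,W],\qquad W=k+\a^{-1}u+\a^{-2}a.
\]
The right side equals $[\Sigma,W]+\a^{-1}Ju$. Since $T$ is affine in $\rho$, this is Lipschitz on bounded subsets of $H^1$. So a unique local solution exists.

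The quantity $|S|$ is constant in time at each point. Also, by \eqref{helm},
\[
\langle a,\rho\rangle_t=\langle J\hat u,u\rangle=-\a^2\langle w_x,u\rangle=-\a^2\langle u,w\rangle_x.
\]
Since $|\Sigma|^2=|S|^2-2\langle a,\rho\rangle+|a|^2$, the norm $\|\Sigma\|_2$ is conserved. Then \eqref{apr}, together with $u_x=-[\rho,w]$ and $k_x=-[\hat u,w]$, bounds $\|W_x\|_2$ uniformly in time. From $\p_t|S_x|^2=2\langle S_x,[S,W_x]\rangle$ we see that $\|S_x\|_2$ grows at most linearly. So the solution is global.

(b) Fix a ball $\mathcal B\subset H^1$ containing $v([-\tau,\tau])$ in its interior, and let $\a$ be small. The solution satisfies $S\in\Ad(U)a$. By continuity in time, as long as $\hat u\in\mathcal B$ we have
\[
\rho=a+\a^2\eta,\qquad\eta=\a^{-2}\Theta(\a\hat u).
\]
The map $\hat u\mapsto\eta$ is bounded and Lipschitz from $\mathcal B$ to $H^1$, uniformly in $\a$, and it converges pointwise as $\a\to0$.

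Let $A_l=(\a\p_x)^l(1-\a^2\p_x^2)^{-1}$ for $l=0,1,2$. These operators have norm at most one on $L^2$ and $H^1$, and $A_0-1$, $A_1$, $A_2$ tend strongly to zero. With $\omega=\a w$, system \eqref{helm} becomes
\begin{align*}
u&=A_0\hat u+\a^2(JA_0[\eta,u]+A_1[\eta,\omega]),\\
\omega&=JA_1\hat u+\a^2(JA_0[\eta,\omega]-A_1[\eta,u]).
\end{align*}
By a Neumann series, $u$ and $\omega$ in $H^1$, and $w=JA_0\hat u_x+O(\a)$ in $L^2$, are bounded Lipschitz functions of $\hat u\in\mathcal B$, uniformly in $\a$. The same then holds for $k$ in the norm $\|k\|_\infty+\|k_x\|_2$.

Differentiating the formula for $\omega$, we can write the flow as
\[
\hat u_t=JA_0\hat u_{xx}+\mathcal N_\a(\hat u),\qquad
\mathcal N_\a=[\hat u,k]+JA_1[\eta,\omega]-A_2[\eta,u].
\]
The maps $\mathcal N_\a:\mathcal B\to H^1$ are uniformly Lipschitz. For fixed $\hat u$ we have $u\to\hat u$ and $\omega\to0$ in $H^1$, and $w\to J\hat u_x$ in $L^2$. Hence $k\to-\frac12[\hat u,J\hat u]$ and $\mathcal N_\a(\hat u)\to-\frac12[\hat u,[\hat u,J\hat u]]$. This convergence is uniform on the compact set $v([-\tau,\tau])$.

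The unitary groups $e^{tJA_0\p_x^2}$ converge strongly to $e^{tJ\p_x^2}$ on $H^1$, uniformly for bounded $t$. Subtracting the two Duhamel formulas gives
\[
\|\hat u(t)-v(t)\|_{H^1}\le o(1)+C\Big|\int_0^t\|\hat u-v\|_{H^1}dt'\Big|.
\]
By Gronwall's inequality, $\hat u$ stays in $\mathcal B$ on $[-\tau,\tau]$ for small $\a$ and converges to $v$.
\end{proof}

\subsection{The CH-DNLS equations}\

We turn to case (D), where $\nu$ is the usual DNLS spectral parameter at $\a=0$. Here $B_2(0)=(b_0-u)/\a$. When $S\in\Ad(U)a$ we have $h_0=a$, so $b_0=\hat u$ and $C_0=(\rho-a)/\a$. The second flow is then
\[
\a\hat u_t=(\hat u-u)_x,\qquad\a\rho_t=\rho_x-[\hat u,u],\qquad\hat u=\varrho u+\a Ju_x.
\]
It deforms Fordy's DNLS equation \cite{F84} on any compact Hermitian symmetric space.

For $su(2)$ with $\rho=a$, we find $B_2(0)=iq_x+c_0\hat q$ and $\phi_2=-2|q|^2-c_0$. So \eqref{sflow} is
\begin{equation}\label{d2}
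\hat q_t=iq_{xx}-2(|q|^2\hat q)_x,\qquad\hat q=q+i\a q_x.
\end{equation}
After the substitution $q\mapsto e^{ix/\a}q$, its nonlinear terms are those of the Fokas-Lenells \cite{LF09} and complex short pulse \cite{Fe15} equations.

The other DNLS equations follow by the gauge transformation of Kundu \cite{K84}. Since $H_0=s|a|^2$, the function
\[
\chi=\frac{s-1}{2\a}=\frac{2|\hat q|^2}{1+s}
\]
is a conserved density of all the flows \eqref{sflow}. It tends to $|q|^2$ as $\a\to0$. For $\vartheta\in\R$, put
\[
(p,\hat p)=\exp\Big(i\vartheta\int_{-\infty}^x\chi\Big)(q,\hat q),\qquad\nabla=\p_x-i\vartheta\chi.
\]
The map $\hat q\mapsto\hat p$ preserves the modulus, so it is invertible. It acts on the Lax pairs by a gauge transformation independent of $\l$. It therefore carries the whole hierarchy \eqref{sflow} to a commuting hierarchy with exact Lax pairs, whose limit is the gauge transform of the classical one.

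For the flow \eqref{d2}, use $iq_{xx}=(\hat q-q)_x/\a$ and $2\operatorname{Re}(\bar{\hat q}q_x)=(|q|^2)_x$. This gives $s_t=s_x/\a-2(|q|^2s)_x$, that is,
\[
\chi_t=\Psi_x,\qquad\Psi=\frac{\chi-|q|^2}{\a}-2|q|^2\chi.
\]
The transformed equation is
\begin{equation}\label{dth}
\hat p_t=i\nabla^2p-2\nabla(|p|^2\hat p)+i\vartheta\Psi\hat p,\qquad\hat p=p+i\a\nabla p.
\end{equation}
Since $\chi+\a\chi^2=|\hat q|^2$, the flux $\Psi$ tends to $-2\im(\bar qq_x)-3|q|^4$. So \eqref{dth} tends to
\[
p_t=ip_{xx}+(2\vartheta-4)|p|^2p_x+(2\vartheta-2)p^2\bar p_x+i\vartheta(\vartheta-1)|p|^4p.
\]
The values $\vartheta=0,1,2$ give DNLSI, DNLSII and DNLSIII.

\begin{rem}\label{elliptic}
The CH-DNLS equation of \cite{DWH17} uses $1-\a^2\p_x^2$. In our scheme this would require the elliptic curve $\nu^2=\l(1+\a^2\l^2)$. Then $(z\nu)^2$ has a pole at $\infty$, and $\cl_-^\infty$ is not a subalgebra. This is why case (D) uses a first-order operator.
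\end{rem}

\subsection{CH-Hirota equation}\

The flows of Theorem \ref{scalar} commute, and the Lax equation is linear in the time matrix. So every constant linear combination of them is again completely integrable. From \eqref{n2} and \eqref{n3} we get, for $\beta,\gamma\in\R$,
\begin{equation}
\hat q_t=i\beta q_{xx}-\gamma q_{xxx}+2i(\beta E-2\gamma\sigma)\hat q-2\big((\gamma E+2\a^2\beta\sigma)\hat q\big)_x.
\end{equation}
Its time matrix is $\beta(V_2+\phi_2\xi)+\gamma(V_3+\phi_3\xi)$, and its nonlinear terms are those of \cite{ACS18}. As $\a\to0$ it becomes the Hirota equation
\[
q_t=i\beta(q_{xx}+2|q|^2q)-\gamma(q_{xxx}+6|q|^2q_x).
\]
In the same way, $\beta V_2+\gamma V_3$ from Theorem \ref{main} gives a completely integrable CH-Hirota equation on every compact Hermitian symmetric space.

\section{Conclusion}

We have modified the Lagrangian deformation so that it applies to whole hierarchies and gives completely integrable equations. The term removed from the weak Lax pair becomes the evolution of a weight in the norm. For $su(2)$ it can be exchanged for a transport term. The construction covers the matrix NLS, DNLS and Hirota equations and all their higher flows, as well as DNLSII and DNLSIII.

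These results concern the modified equations, and do not assert that \eqref{cn} or the other unmodified equations are integrable. For general $\cu$, Theorem \ref{main} assumes that $\rho-a$ and $\e_0|\hat u|^2$ are small, and we have solved the Cauchy problem only for the second NLS flow. The Hamiltonian structures and multi-soliton solutions of the matrix hierarchies remain to be worked out. It would also be interesting to know whether the DNLS equation has a local integrable deformation with $\hat q=q-\a^2q_{xx}$.

\end{document}
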